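\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The limit formula for group homology via a shift automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pres}{{\mathfrak P}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}

\begin{document}

\begin{abstract}
Emmanouil and Mikhailov proved that $H_{2n}(G,M)$ is the limit of the
groups $H_0(G,M\otimes R_{ab}^{\otimes n})$ over all free presentations
$G=F/R$. We give a short proof, which shows that one automorphism of
one presentation already cuts out the limit. We also prove directly
their theorem that the limit of the groups $\gamma_nR/[\gamma_nR,F]$
maps into the $n$-torsion of $H_{2n}(G,\Z)$, and sharpen it: the image
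is annihilated by $p$ if $n$ is a power of a prime $p$, and is zero for
all other $n\geq 2$.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Hopf's formula locates $H_2(G,\Z)$ inside the group $R/[R,F]$ attached
to a free presentation $G=F/R$. The larger group varies with the
presentation, and one may ask whether homology is precisely the part of
it that does not. Following Quillen's work on cyclic homology \cite{Q}
and its analogue for rational group homology \cite{EP}, Emmanouil and
Mikhailov answered this in all even degrees. They showed
\cite[Theorem 3.2]{EM} that for every group $G$, every $\Z G$-module $M$
and every $n\geq 1$
\[ H_{2n}(G,M)\simeq\varprojlim H_0(G,M\otimes R_{ab}^{\otimes n}), \]
where $R_{ab}=R/[R,R]$ and the limit runs over the category $\Pres$ of
free presentations of $G$.

The proofs known to us first write $H_{2n}(G,M)$ as the kernel of a
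natural map out of $H_0(G,M\otimes R_{ab}^{\otimes n})$, and then show
that the target $W$ of that map has limit zero. For the second step they
form coproducts in $\Pres$, prove that $W(F)\oplus W(F)\to W(F*F)$ is
injective, and apply a vanishing criterion \cite[Lemma 2.2]{EM}. In
\cite{EM}, the kernel comes from the Lyndon--Hochschild--Serre spectral
sequence, and injectivity from a Mayer--Vietoris sequence and a splitting
of relation modules. A shorter argument of St\"ohr
\cite[Remark 4.3(iii)]{EM} keeps the criterion and takes the kernel from
a lemma of Thomson. Ivanov and Mikhailov \cite{IM,IM2} developed the
criterion into a theory of monoadditive functors, which also computes
higher limits. The shortest route we know in this literature combines
dimension shifting with their vanishing theorem for tensor products
\cite[\S 3.2]{IM}; its proof again rests on a splitting over $F*F$.

Our proof needs no coproducts, splittings or vanishing criterion. We
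take the presentation that has a generator $s_{g,k}$ for each $g\in G$
and $k\in\Z$, and its automorphism $\theta:s_{g,k}\mapsto s_{g,k+1}$.
For this presentation the target $W$ is a direct sum indexed by $\Z$,
and $\theta$ moves each summand to the next. Hence $\theta$ fixes no
non-zero element of $W$, and this is the whole of the second step. It
gives more than the limit formula, namely
\[ H_{2n}(G,M)\simeq H_0(G,M\otimes R_{ab}^{\otimes n})^{\theta}. \]
The device is the familiar fact that a module induced from the trivial
subgroup of an infinite group has no non-zero invariants; we have not
seen it applied to this problem. That a limit can be detected at one
object mapping to all others was observed in \cite{EP} (see
\cite[Lemma 2.2]{MP}), where all pairs of morphisms out of that object
are used.

The first step is classical in substance, being a form of the dimension
shifting behind Gruenberg's resolution \cite{G}. We carry it out by
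taking a tensor power of the relation sequence; compare
\cite[\S 3]{MP}, where tensor powers of resolutions of abelian groups are
used. This makes the symmetry in the $n$ factors visible, and so yields
the second main result of Emmanouil and Mikhailov
\cite[Theorem 4.1]{EM} as well: for $n\geq 2$, the natural map
\[ \ell_n:\varprojlim\gamma_nR/[\gamma_nR,F]\longrightarrow H_{2n}(G,\Z) \]
has $n$-torsion image. Their proof quotes a result on Gupta
representations \cite{St}, whereas ours uses only textbook facts.

The paper has three Sections. The first describes $H_{2n}(G,M)$ as a
kernel, and the second proves the limit formula. The third, which is
not needed for that formula, treats the map $\ell_n$.

\section{Relation modules and a resolution of length $2n$}

Throughout, $G$ is a group, $M$ is a $\Z G$-module and $n\geq 1$.
Tensor products are over $\Z$ and carry the diagonal action. We write
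$M\otimes_G N$ for $H_0(G,M\otimes N)$, so that $H_*(G,M)$ is the
homology of $M\otimes_G Q$ for any free resolution $Q$ of $\Z$ over
$\Z G$.

\begin{Lemma}\label{top}
Let $d\geq1$ and let $0\to C_d\to\cdots\to C_0\to\Z\to 0$ be an exact
sequence of $\Z G$-modules, with $C_i$ free for $i<d$. Then there is an
exact sequence, natural in $M$,
\[ 0\longrightarrow H_d(G,M)\stackrel{j}{\longrightarrow}
   M\otimes_G C_d\stackrel{\partial}{\longrightarrow}
   M\otimes_G C_{d-1}. \]
If $C'$ is another such sequence and $f:C\to C'$ is a $\Z G$-linear
chain map inducing the identity on $\Z$, then $(1\otimes f_d)\,j=j'$.
\end{Lemma}

\begin{proof}
Choose a free resolution $\cdots\to Q_{d+1}\to Q_d\to C_d\to 0$ and put
$Q_i=C_i$ for $i<d$. Then $Q$ is a free resolution of $\Z$. By right
exactness, $M\otimes_G C_d$ is the cokernel of
$M\otimes_G Q_{d+1}\to M\otimes_G Q_d$, and so
$\ker\partial=H_d(M\otimes_G Q)=H_d(G,M)$. Lifting $f_d$ to the chosen
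resolutions of $C_d$ and $C'_d$, we get a chain map $Q\to Q'$ over the
identity of $\Z$. Such a map induces the identity of $H_d(G,M)$.
\end{proof}

An object of $\Pres$ is a free group $F$ together with an epimorphism
$\pi:F\to G$; a morphism is a homomorphism that commutes with the maps
to $G$. (To make $\Pres$ small, work in any universe containing $G$ and
$\Z$.) Given an object $F$, let $R=\ker\pi$, let $\mathfrak f$ be the
augmentation ideal of $\Z F$ and put $P=\Z G\otimes_{\Z F}\mathfrak f$.
We use two standard facts.

\smallskip
(a) If $S$ is a basis of $F$, then $P$ is a free $\Z G$-module on the
elements $1\otimes(s-1)$, $s\in S$. The maps
$r[R,R]\mapsto 1\otimes(r-1)$ and $a\otimes z\mapsto a\pi(z)$, followed
by the augmentation, form an exact sequence of $\Z G$-modules
\[ 0\longrightarrow R_{ab}\longrightarrow P\longrightarrow\Z G
   \longrightarrow\Z\longrightarrow 0, \]
the relation sequence \cite[Chapter II, Proposition 5.4]{B}. The
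formulas show that it is functorial on $\Pres$, with morphisms acting
as the identity on $\Z G$ and $\Z$.

(b) The tensor product of a free $\Z G$-module and a $\Z$-free
$\Z G$-module is a free $\Z G$-module
\cite[Chapter III, Corollary 5.7]{B}.

\smallskip
Let $K$ be the complex $R_{ab}\to P\to\Z G$, placed in degrees $2,1,0$.
The terms of $K^{\otimes n}$ in degrees $2n$ and $2n-1$ give rise to two
functors on $\Pres$:
\[ V(F)=M\otimes_G R_{ab}^{\otimes n},\qquad
   W(F)=\bigoplus_{i=1}^{n}M\otimes_G
   \bigl(R_{ab}^{\otimes i-1}\otimes P\otimes R_{ab}^{\otimes n-i}\bigr). \]

\begin{Proposition}\label{kernel}
For each object $F$ of $\Pres$ there is an exact sequence
\[ 0\longrightarrow H_{2n}(G,M)\stackrel{j_F}{\longrightarrow}V(F)
   \stackrel{\partial}{\longrightarrow}W(F), \]
natural in $M$. Each morphism $\varphi:F\to F'$ satisfies
$\varphi_*j_F=j_{F'}$ and $\varphi_*\partial=\partial\varphi_*$.
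\end{Proposition}

\begin{proof}
By (a), $K$ is a resolution of $\Z$ whose terms are $\Z$-free. By the
K\"unneth formula, so is $K^{\otimes n}$. In degrees below $2n$, every
summand of $K^{\otimes n}$ has a factor $P$ or $\Z G$, and is therefore
$\Z G$-free by (b). Apply Lemma \ref{top} to $K^{\otimes n}$ and to the
chain maps induced by morphisms of $\Pres$.
\end{proof}

\section{The shift and the limit formula}

The limit $\varprojlim V$ is the group of families $(x_F)_F$, with
$x_F\in V(F)$, such that $\varphi_*x_F=x_{F'}$ for all morphisms
$\varphi:F\to F'$.

Let $F_0$ be the free group on symbols $s_{g,k}$, where $g\in G$ and
$k\in\Z$, mapped onto $G$ by $s_{g,k}\mapsto g$. The shift
$\theta(s_{g,k})=s_{g,k+1}$ is an automorphism of $F_0$ in $\Pres$.

\begin{Lemma}\label{shift}
The only element of $W(F_0)$ fixed by $\theta_*$ is $0$.
\end{Lemma}

\begin{proof}
By (a), the module $P$ of $F_0$ is $\bigoplus_{k\in\Z}P_k$, where $P_k$
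is spanned over $\Z G$ by the elements $1\otimes(s_{g,k}-1)$, $g\in G$.
Clearly $\theta_*P_k=P_{k+1}$. Each of the $n$ summands of $W(F_0)$ has
exactly one factor $P$. Hence $W(F_0)=\bigoplus_{k\in\Z}W_k$, where
$W_k$ is obtained by replacing that factor with $P_k$, and
$\theta_*W_k\subseteq W_{k+1}$. If $w\neq0$, let $k$ be the least index
at which $w$ has a non-zero component. The $k$-th component of
$\theta_*w$ is zero, so $\theta_*w\neq w$.
\end{proof}

\begin{Theorem}\label{main}
For every group $G$, every $\Z G$-module $M$ and every $n\geq 1$, the
map $h\mapsto(j_Fh)_F$ is an isomorphism, natural in $M$,
\[ H_{2n}(G,M)\stackrel{\sim}{\longrightarrow}
   \varprojlim H_0(G,M\otimes R_{ab}^{\otimes n}). \]
Moreover, $j_{F_0}$ maps $H_{2n}(G,M)$ isomorphically onto the group of
fixed points of $\theta_*$ in $V(F_0)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{kernel}, both maps are well defined and injective.
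If $x\in V(F_0)$ is fixed by $\theta_*$, then so is $\partial x$. Thus
$\partial x=0$ by Lemma \ref{shift}, and $x=j_{F_0}h$ for some
$h\in H_{2n}(G,M)$. This proves the second assertion.

Now let $(x_F)_F$ belong to the limit. Then $\theta_*x_{F_0}=x_{F_0}$,
so $x_{F_0}=j_{F_0}h$ for some $h$. Given any object $F$, define a
morphism $\varphi:F_0\to F$ by sending $s_{g,k}$ to a preimage of $g$.
Then $x_F=\varphi_*x_{F_0}=\varphi_*j_{F_0}h=j_Fh$.
\end{proof}

\begin{Remarks}
(i) For $n=1$ and $M=\Z$, Proposition \ref{kernel} is Hopf's formula,
with $V(F)=R/[R,F]$ and $W(F)=F_{ab}$. Lemma \ref{shift} then says that
the shift fixes no non-zero element of the free abelian group on
$G\times\Z$.

(ii) The limit formula also holds over any non-empty full subcategory
of $\Pres$ closed under free products, even one without $F_0$. Indeed,
the two halves of a basis of $F*F$ give a decomposition
$W(F*F)=W'\oplus W''$, and the two inclusions of $F$ map $W(F)$ into
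$W'$ and $W''$ respectively. A compatible family therefore has
$\partial x_{F*F}\in W'\cap W''=0$, and one finishes as above with $F*F$
in place of $F_0$. This variant is close to the arguments of
\cite{EM,IM}, but omits their injectivity step.

(iii) We make no claim about the higher limits of $V$, for which see
\cite{IM}.
\end{Remarks}

\section{The image of the limit of the $\gamma_nR/[\gamma_nR,F]$'s}

From now on $M=\Z$ and $n\geq2$. For an abelian group $A$, let
${\mathfrak L}_nA\subseteq A^{\otimes n}$ be the degree $n$ part of the
Lie subring generated by $A$ in the tensor ring $TA$. Let $\gamma_nR$
denote the terms of the lower central series of $R$. Since $R$ is free,
the Magnus--Witt theorem \cite[Part I, Chapter IV, Theorem 6.1]{Se}
gives a natural isomorphism
$\gamma_nR/\gamma_{n+1}R\simeq{\mathfrak L}_nR_{ab}$, which takes group
commutators to Lie brackets. Composing it with the inclusion into
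$R_{ab}^{\otimes n}$ and passing to coinvariants, we obtain a natural map
\[ l_n:\gamma_nR/[\gamma_nR,F]\longrightarrow
   H_0(G,R_{ab}^{\otimes n})=V(F). \]
By definition, $\ell_n$ is $\varprojlim l_n$, with its target identified
with $H_{2n}(G,\Z)$ by Theorem \ref{main}.

The symmetric group $\Sigma_n$ acts on $R_{ab}^{\otimes n}$, and hence
on $V(F)$, by permuting the factors. We compare its action on homology
classes with its action on Lie elements. The first lemma is the usual
argument for the commutativity of cup products in even degrees.

\begin{Lemma}\label{symmetric}
We have $\tau j_F=j_F$ for all $\tau\in\Sigma_n$.
\end{Lemma}

\begin{proof}
We may assume that $\tau$ interchanges two adjacent factors. Applied to
these factors, the map $a\otimes b\mapsto(-1)^{\deg a\deg b}\,b\otimes a$
is a $\Z G$-linear chain automorphism of $K^{\otimes n}$ over the
identity of $\Z$. It equals $\tau$ on $R_{ab}^{\otimes n}$, because
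$R_{ab}$ lies in degree $2$. Now apply Lemma \ref{top}.
\end{proof}

The second lemma is the easy half of Friedrichs' criterion for Lie
elements; see \cite[Chapter 1]{R}.

\begin{Lemma}\label{lie}
Let $A$ be an abelian group and $0<k<n$. Then ${\mathfrak L}_nA$ is
annihilated by a sum of $\binom nk$ permutations in $\Z\Sigma_n$.
\end{Lemma}

\begin{proof}
Let $\Delta:TA\to TA\otimes TA$ be the ring homomorphism with
$\Delta a=a\otimes1+1\otimes a$ for $a\in A$. Since $u\otimes 1$ always
commutes with $1\otimes v$, the elements $u$ satisfying
$\Delta u=u\otimes1+1\otimes u$ form a Lie subring, and it contains $A$.
Hence the component
\[ A^{\otimes n}\longrightarrow A^{\otimes k}\otimes A^{\otimes n-k}
   =A^{\otimes n} \]
of $\Delta$ vanishes on ${\mathfrak L}_nA$. Expanding
$\prod_{i=1}^n(a_i\otimes1+1\otimes a_i)$ shows that this component is a
sum of permutations, one for each $k$-element subset of
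$\{1,\dots,n\}$.
\end{proof}

\begin{Theorem}\label{torsion}
Let $n\geq2$. The image of $\ell_n$ is annihilated by $\binom nk$
whenever $0<k<n$. In particular, it lies in the $n$-torsion subgroup of
$H_{2n}(G,\Z)$.
\end{Theorem}

\begin{proof}
Let $h$ be in the image of $\ell_n$ and choose any object $F$. Then
$j_Fh$ is in the image of $l_n$, so it is represented by an element of
${\mathfrak L}_nR_{ab}$. The sum of permutations in Lemma \ref{lie}
therefore annihilates $j_Fh$. By Lemma \ref{symmetric}, the same sum
multiplies $j_Fh$ by $\binom nk$. As $j_F$ is injective,
$\binom nk h=0$. The last assertion is the case $k=1$.
\end{proof}

\begin{Corollary}\label{sharp}
If $n\geq 2$ is a power of a prime $p$, then $p\,\ell_n=0$. If $n$ has
two distinct prime divisors, then $\ell_n=0$.
\end{Corollary}

\begin{proof}
We recall the classical computation of the greatest common divisor $e$
of the numbers $\binom nk$, $0<k<n$. It divides $n$. Let $p$ be a prime
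divisor of $n$ and write $n=qm$, with $q$ a power of $p$ and
$p\nmid m$. Modulo $p$ we have $(1+t)^n\equiv(1+t^q)^m$. If $m>1$, then
$q<n$ and $\binom nq\equiv m$, so $p\nmid e$. Thus $e=1$ when $n$ is not
a prime power. If $m=1$, then $(1+t)^{n-1}\equiv(1+t^n)/(1+t)$, whence
$\binom{n-1}{i}\equiv(-1)^i$ for $0\leq i<n$. So
$\binom{n}{n/p}=p\binom{n-1}{n/p-1}$ is not divisible by $p^2$, and $e$
divides $p$.
\end{proof}

The distinction between prime powers and other integers is already
present in work on the torsion of $\gamma_nR/[\gamma_nR,F]$. Johnson and
St\"ohr \cite{JS} proved, for a class of presentations that includes
$R=[F,F]$, that $F/[\gamma_nR,F]$ is torsion-free when $n$ has two
distinct prime divisors. For $n=p$ and $G$ without $p$-torsion, the
domain of $\ell_p$ is $H_4(G,\Z/p)$; see \cite{IM} for $p=2,3$ and
\cite{GIM} in general. Corollary \ref{sharp} places no restriction on
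$G$, but it concerns only the image of $\ell_n$, and not its domain.

\end{document}
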